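\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
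\numberwithin{equation}{section}

\begin{document}

\title{Ironing, Virtual Welfare, and the Second Best in Social Choice with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jehiel and Moldovanu showed that efficient social choice is generically not implementable when values are interdependent and signals are multidimensional. We determine the best that can be implemented when many agents, with independent signals and additively separable values, choose among a fixed set of alternatives. Each agent's effect on welfare is ironed by a least-squares projection onto gradients of convex functions, in a metric given by one matrix common to all agents. A small correction of the logit rule for the ironed values is exactly Bayesian incentive compatible. It loses at most order $\sqrt{BL}$ against the second best, up to a logarithm, where $B$ bounds the effect of one signal and $L$ is the aggregate welfare at stake. Agents may be heterogeneous and their signal distributions arbitrary. To the same accuracy, second-best welfare is the value of a Gaussian convex program. For $n$ identical agents, we find the exact coefficient of $\sqrt n$ in the gain from eliciting information when several alternatives tie a priori, and the exact exponential rate of that gain when they do not. With Gaussian signals the ironing is linear, and a three-alternative family is solved in closed form.

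\medskip
\noindent\textbf{MSC2020 subject classifications:} Primary 91B03, 91B14; secondary 60F05, 90C25.
\end{abstract}

\section{Introduction}

The Vickrey--Clarke--Groves (VCG) mechanism implements the efficient decision whenever each agent knows his own values. If his information also bears on the values of others, efficiency is usually out of reach. \citet{JM01}, extending an observation of \citet{Maskin92}, proved that with independent multidimensional signals it requires private and social rates of information substitution to coincide, a condition that fails generically. Their theorem does not say what a designer should do instead, or how much welfare is lost. This is the \emph{second-best problem}. With two alternatives, incentive compatibility is a monotonicity constraint and the ironing of \citet{Myerson81} applies. With three or more, it is a multidimensional screening constraint, and feasibility couples it across agents.

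We consider $n$ agents with independent signals $s_1,\dots,s_n$ who must choose one of $k$ alternatives. The signal of agent $i$ adds a vector $u_i(s_i)\in\R^k$ to his own values and a centered vector $v_i(s_i)\in\R^k$ to social welfare. If $\mu$ is the vector of prior expected welfare, the designer faces the problem
\begin{equation}
\SB=\sup\Big\{\E\Big[\Big(\mu+\sum_{i=1}^n v_i(s_i)\Big)\cdot w(s_1,\dots,s_n)\Big]:\ w\text{ is implementable}\Big\}.
\label{eq:SB}
\end{equation}
Here $w$ is a lottery over alternatives, and implementability refers to Bayesian equilibrium with transfers. The objective involves only the $v_i$, and the constraints involve only the $u_i$.

We show that when each agent is small, the coupling across agents reduces to a single positive definite matrix $D$. Given $D$, each $v_i$ is replaced by an ironed value $\psi_i^D$ that depends on nothing else about the other agents. The designer then maximizes the virtual welfare $\mu+\sum_i\psi_i^D$, with a small amount of randomization. Depending on the environment, this recovers none, a fixed fraction, or asymptotically all of the first-best gain from information.

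\subsection{Main contributions}

\paragraph{A nearly optimal mechanism for arbitrary distributions.}
Suppose that $|v_i|\le B$, and put $L^2=|\mu|^2+\sum_i\E|v_i|^2$. Theorem~\ref{thm:main} constructs an exactly implementable rule whose welfare is within
\[
Ck^2\sqrt{BL}\,\log^{1/4}(e+L/B)
\]
of \eqref{eq:SB}, where $C$ is an absolute constant. No symmetry, smoothness, or single-crossing condition is imposed. When $B$ is fixed and the stakes are of order $\sqrt n$, the error is of order $(n\log n)^{1/4}$. The theorem also shows that every nearly optimal rule nearly maximizes the same virtual welfare.

\paragraph{The welfare cost of the impossibility theorem.}
Theorem~\ref{thm:gauss} identifies $\SB$, to the same accuracy up to a logarithm, with the smallest expected maximum in an explicit family of Gaussian vectors. For identical agents, Theorems~\ref{thm:sqrt} and~\ref{thm:exp} give exact asymptotics with and without prior ties. Corollary~\ref{cor:eff} gives a necessary and sufficient condition for the relative loss to vanish.

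\paragraph{Uniform estimates for multidimensional ironing.}
The proofs rest on two inequalities for the projection onto gradients of convex functions (Proposition~\ref{prop:iron}). Their constants depend neither on the dimension nor on the distribution, and the second is also independent of $D$.

\paragraph{Explicit solutions for Gaussian signals.}
With Gaussian signals, the second best depends on $v_i$ only through the symmetric part of $\Cov(v_i,u_i)$, for every $n$. The ironed values are linear, and the Gaussian program is finite-dimensional (Theorem~\ref{thm:linear}).

\subsection{Relation to existing literature}

\paragraph{Interdependent values.}
The closest work is \citet{JM01}, whose linear model is a special case of ours. \citet{JMMZ06} prove a stronger impossibility for ex post implementation. Constrained efficiency has been analyzed for single-object auctions, in which one number summarizes a bidder's own preferences \citep{DM00,HM11}, and second-best distortions in a model of license allocation are discussed by \citet{JM04}. Efficiency can be restored by observing realized payoffs \citep{Mezzetti04} or by exploiting correlation \citep{MP15}, neither of which is available here. \citet{Eden19} obtain constant-factor approximations to first-best welfare in combinatorial auctions. To our knowledge, no earlier result determines the value of \eqref{eq:SB} for general multidimensional signals, even to leading order.

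\paragraph{Ironing and virtual welfare.}
For one agent with a multidimensional type, projection onto convex potentials underlies the sweeping conditions of \citet{RC98}. For several agents, linear programming duality shows that optimal mechanisms maximize some virtual welfare \citep{CDW12,CDW16}; \citet{KSTZ22} develop such a duality for continuous types. Our upper bound \eqref{eq:weak} is the easy half of this theory. In those results, the virtual values solve a dual problem that involves all agents jointly. We show that near-optimal ones are obtained from separate one-agent projections, linked by a matrix of order $k-1$.

\paragraph{Reduced forms.}
\citet{Border91} characterizes the feasible interim allocations of an auction, and \citet{GK23} treat social choice through support functions. \citet{GNR15} show that for public projects no tractable exact characterization exists, under standard complexity assumptions. We use instead a sufficient condition for feasibility (Lemma~\ref{lem:repair}), which turns an approximate interim allocation into an exact one.

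\paragraph{Large populations.}
That a typical agent has influence at most of order $n^{-1/2}$ on a public decision is known from \citet{MP90} and \citet{AS00}. Normal approximations are used for public goods with one-dimensional private values by \citet{Hellwig03} and \citet{XX21}. A logit version of VCG, for private values, appears in \citet{HK12}. The new difficulty here is that interim allocations must be gradients, a property that approximation errors do not preserve.

\subsection{Organization}
Section~\ref{sec:setup} sets up the model and introduces ironed values. Section~\ref{sec:finite} gives the mechanism and the Gaussian formula for finite populations. Section~\ref{sec:limits} derives exact limits for identical agents, and Section~\ref{sec:linear} treats Gaussian signals. Section~\ref{sec:disc} discusses the scope of the results. The proofs are in the Supplement.

\section{Incentive Constraints and Ironed Values}
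\label{sec:setup}

\subsection{Problem setup}

There are $k\ge2$ alternatives. The signals are independent, and $s_i$ has law $P_i$. Utility is quasilinear in money, and agent $i$'s vector of values for the alternatives is
\[
u_i(s_i)+\sum_{j\ne i}\theta_{ij}(s_j)\in\R^k,
\]
where all functions are square integrable. We write the sum of these vectors over agents as $\mu+\sum_iv_i(s_i)$, with $\E v_i=0$.

Only differences between alternatives matter, so we take $u_i$, $v_i$, and $\mu$ to lie in $\cE=\{z\in\R^k:\sum_az_a=0\}$. A lottery $p$ is represented by $w=p-\mathbf 1/k\in\cE$, and $\Omega$ is the set of such vectors. The support function of $\Omega$ on $\cE$ is
\[
f(z)=\max_{1\le a\le k}z_a .
\]
The set $\Omega$ lies between the Euclidean balls of $\cE$ of radii $1/k$ and $1$. Hence $|z|/k\le f(z)\le|z|$, and $f$ is $1$-Lipschitz.

A \emph{rule} is a measurable map $w$ from signal profiles to $\Omega$. Its welfare $W(w)$ is the expectation in \eqref{eq:SB}, and its interim allocations are $q_i(s_i)=\E[w\mid s_i]$. The first-best welfare is $\FB=\E f(\mu+\sum_iv_i)$. A rule is \emph{implementable} if some transfers make truthful reporting a Bayesian equilibrium. Null sets of signals are ignored, and we impose no participation constraints.

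Let $\cK_i$ be the set of $x\in L^2(P_i;\cE)$ for which, outside a null set of signals, every finite cycle $s^1,\dots,s^m,s^{m+1}=s^1$ satisfies
\[
\sum_{j=1}^m x(s^j)\cdot\big(u_i(s^{j+1})-u_i(s^j)\big)\le0 .
\]
This is a closed convex cone that contains the constants. By independence, the interim value to agent $i$ of the terms $\theta_{ij}$ depends only on his report, so it can be absorbed into his transfer. The theorem of \citet{Rochet87} therefore states that
\[
w\text{ is implementable}\quad\Longleftrightarrow\quad q_i\in\cK_i\ \text{ for every }i.
\]
Equivalently, $q_i(s)$ is a subgradient of a convex potential at $u_i(s)$.

For families $\psi=(\psi_i)$ and $x=(x_i)$ of functions of the respective signals, we write $\langle\psi,x\rangle=\sum_i\E[\psi_i\cdot x_i]$ and $\|\psi\|^2=\langle\psi,\psi\rangle$. Matrices and derivatives act on $\cE$.

\subsection{An upper benchmark from virtual values}

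Call $\psi_i\in L^2(P_i;\cE)$ a \emph{virtual value} if
\[
\E[v_i\cdot x]\le\E[\psi_i\cdot x]\qquad\text{for all }x\in\cK_i .
\]
The set of virtual values is $\cA_i=v_i-\cK_i^\circ$, where $\cK_i^\circ$ is the polar cone. Its elements are centered, because $\cK_i$ contains the constants. Taking $x=q_i$ shows that every implementable rule and every $\psi\in\cA=\prod_i\cA_i$ satisfy
\begin{equation}
W(w)\le\E[Y\cdot w]\le\E f(Y),\qquad Y=\mu+\sum_i\psi_i(s_i).
\label{eq:weak}
\end{equation}
The choice $\psi=v$ gives the first best. The task is to find virtual values for which \eqref{eq:weak} is nearly attained.

\subsection{Ironing in a matrix metric}

Fix an agent and drop the index $i$. For $D\succ0$, put $|z|_D^2=z\cdot Dz$ and define the \emph{ironed value}
\begin{equation}
\psi^D=\arg\min\big\{\E|\psi-v|_D^2:\ D\psi\in\cK\big\}.
\label{eq:iron}
\end{equation}
This is a Hilbert-space projection onto a closed convex cone. Thus $\psi=\psi^D$ is characterized by
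\begin{equation}
x:=D\psi\in\cK,\qquad \psi\text{ is a virtual value},\qquad \E[v\cdot x]=\E[\psi\cdot x].
\label{eq:kkt}
\end{equation}
For $k=2$, the matrix $D$ plays no role and \eqref{eq:iron} is isotonic regression, that is, Myerson's ironing. In that case a bound on $v$ passes directly to $\psi^D$. The following estimates take the place of this fact in higher dimensions.

\begin{proposition}[Uniform bounds for ironed values]
\label{prop:iron}
Let $x=D\psi^D$ and $R=|\psi^D|_D^2$. Then $\E R\le\E|v|_D^2$, and the following hold for $b,B>0$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If $|v|_D^2\le b$, then $\E(R-t)_+\le e^{-t/b}\,\E R$ for all $t\ge0$.
\item If $|v|\le B$, then $\E R^2\le(64B)^2\,\E|x|^2$.
\end{enumerate}
\end{proposition}

The actual surplus $v\cdot x$ is at most $B|x|$ pointwise. Part (ii) says that the virtual surplus $R=\psi^D\cdot x$ obeys the same bound in mean square, up to a constant, however ill-conditioned $D$ may be.

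\section{The Second Best in Finite Populations}
\label{sec:finite}

For bounded welfare effects $|v_i|\le B$, define
\begin{equation}
L=\big(|\mu|^2+\|v\|^2\big)^{1/2},\qquad \ell=\log(e+L/B),\qquad \tau=3\sqrt{BL}\,\ell^{1/4}.
\label{eq:scales}
\end{equation}
We assume $L>0$. Since $0\le\SB\le\FB\le L$, an error of order $k^2\tau$ is informative only when it is small compared with $L$.

\subsection{A logit rule for virtual welfare}

Let $f_\tau(z)=\tau\log\sum_ae^{z_a/\tau}$. Its gradient on $\cE$ represents the logit lottery, which selects $a$ with probability proportional to $e^{z_a/\tau}$. The ironing metric is determined by the equation
\begin{equation}
D=\frac{\tau}{L^2}\,I+\E\,\nabla^2f_\tau\Big(\mu+\sum_i\psi_i^D(s_i)\Big).
\label{eq:fixed}
\end{equation}

\begin{theorem}[A nearly second-best mechanism]
\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Suppose that $|v_i|\le B$ for all $i$ and that $k^2\tau\le cL$. Then \eqref{eq:fixed} has a positive definite solution. For any such solution $D$, put $Y=\mu+\sum_i\psi_i^D(s_i)$. There is an implementable rule $w^\circ$ such that:
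\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \emph{Welfare.} $\ \E f(Y)-Ck^2\tau\le W(w^\circ)\le\SB\le\E f(Y)$.
\item \emph{Form of the rule.} $\ \E|w^\circ-\nabla f_\tau(Y)|\le Ck^2\tau/L$.
\item \emph{Necessity.} Every implementable rule $w$ satisfies
\[
0\le\E[f(Y)-Y\cdot w]\le\SB-W(w)+Ck^2\tau .
\]
\end{enumerate}
\end{theorem}

The expectation in \eqref{eq:fixed} is the average sensitivity of the decision to one agent's score. Reporting $s$ therefore moves agent $i$'s interim allocation by about $D\psi_i^D(s)$, and \eqref{eq:kkt} says that this function is implementable. The rule $w^\circ$ adds a correction that makes the relation exact, after truncation and a slight shrinkage; it is given in \eqref{eq:rule}. Its potentials are Lipschitz, so its transfers can be taken to be integrable functions of the agent's own report. Charging each transfer to the other agents in equal shares then balances the budget, as in \citet{AGV79}.

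\subsection{A Gaussian formula for second-best welfare}

For $\psi\in\cA$, let $Z^\psi\sim\mathcal N(0,\sum_i\Cov\psi_i)$, and define
\begin{equation}
F(\psi)=\E\max_a\big(\mu_a+Z^\psi_a\big),\qquad \cV=\inf_{\psi\in\cA}F(\psi).
\label{eq:V}
\end{equation}

\begin{theorem}[Gaussian representation]
\label{thm:gauss}
The function $F$ is convex, the infimum in \eqref{eq:V} is attained, and
\[
\cV=\inf_{D\succ0}F(\psi^D).
\]
If, in addition, $|v_i|\le B$ for all $i$, then $|\SB-\cV|\le Ck^2\tau\ell$ for an absolute constant $C$.
\end{theorem}

Thus, to this accuracy, an agent affects second-best welfare only through the covariance matrices of his ironed values.

\section{Exact Limits in Large Populations}
\label{sec:limits}

Let the signals be identically distributed with law $P$, and let $u_i=u$, $v_i=v$, and $\mu=nm$, with $u$, $v$, and $m$ fixed. This is the case when $\theta_{ij}=\theta/(n-1)$ for a fixed function $\theta$. We no longer assume that $v$ is bounded. The gain from eliciting information is
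\[
\Delta_n=\SB_n-nf(m)\ge0 .
\]
Its behavior depends on the set $T=\arg\max_am_a$ of alternatives that are best a priori.

\subsection{Tied alternatives and square-root gains}

Let $V_T$ be the value of \eqref{eq:V} for a single agent with $\mu=0$, when only the alternatives in $T$ are available. Set $V_T=0$ if $|T|=1$.

\begin{theorem}[The second-best constant]
\label{thm:sqrt}
For every $P$, $u$, $v$, and $m$,
\[
\lim_{n\to\infty}\frac{\Delta_n}{\sqrt n}=V_T .
\]
\end{theorem}

\begin{corollary}[When the relative loss vanishes]
\label{cor:eff}
Suppose that $m=0$ and $\Sigma=\Cov v\succ0$. Put $H_v=\E[\nabla f(Z)Z^\top]\Sigma^{-1}$, where $Z\sim\mathcal N(0,\Sigma)$. Then $\SB_n/\FB_n\to1$ if and only if $H_vv\in\cK$.
\end{corollary}

Exact efficiency requires the whole interim allocation of the efficient rule to be implementable. Asymptotic efficiency requires this only of its linearization.

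\subsection{A unique favorite and exponential gains}

Suppose that $T=\{k\}$. Let $\mathcal X$ be the set of bounded $x\in\cK$ such that
\[
x_a\ge0\ \text{ and }\ \E x_a>0\quad(a<k),\qquad\E[(m+v)\cdot x]>0 .
\]
These are the implementable ways of moving interim probability away from the favorite that raise welfare. For $x\in\mathcal X$, let $P_a^x$ be the law with density $x_a/\E x_a$ relative to $P$.

\begin{theorem}[The second-best exponent]
\label{thm:exp}
If $\mathcal X$ is empty, then $\Delta_n=0$ for every $n$. Otherwise
\[
\lim_{n\to\infty}-\frac1n\log\Delta_n=\mathcal I:=\inf_{x\in\mathcal X}\ \max_{a<k}\ D_{\mathrm{KL}}(P_a^x\,\|\,P).
\]
\end{theorem}

Taking $u=0$ removes the incentive constraints, so both theorems contain their first-best counterparts. Whenever the constraints raise $\mathcal I$, every mechanism obtains an exponentially small share of the first-best gain.

\section{Linear Ironing under Gaussian Signals}
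\label{sec:linear}

\subsection{Reduction to a matrix program}

Suppose that each pair $(u_i,v_i)$ is jointly Gaussian, with $\Gamma_i=\Cov u_i\succ0$. We center $u_i$, which does not change $\cK_i$. Write $\sym A=(A+A^\top)/2$ and $M_i=\sym\E[v_iu_i^\top]$.

\begin{theorem}[Gaussian signals]
\label{thm:linear}
The following hold for every $n$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The welfare of an implementable rule depends on $v_i$ only through $M_i$. If $M_i=\lambda_i\Gamma_i$ with $\lambda_i\ge0$ for all $i$, then choosing the largest coordinate of $\mu+\sum_i\lambda_iu_i$ is exactly second best.
\item The ironed value is $\psi_i^D=D^{-1}A_iu_i$, where $A_i$ maximizes $\tr(M_iA)-\frac12\tr(AD^{-1}A\Gamma_i)$ over symmetric $A\succeq0$. Moreover,
\begin{equation}
\cV=\min\Big\{\E f\Big(\mu+\sum_i\Lambda_iu_i\Big):\ \sym(\Lambda_i\Gamma_i)\succeq M_i\text{ for all }i\Big\}.
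\label{eq:matrix}
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{A closed-form example}

\begin{example}[Three alternatives]
\label{ex:three}
Take $k=3$, identical agents, $m=0$, and $u$ standard Gaussian on $\cE$. In the basis $(1,-1,0)/\sqrt2$, $(1,1,-2)/\sqrt6$, let
\[
v=\begin{pmatrix}\alpha&\omega\\-\omega&\beta\end{pmatrix}u .
\]
Then
\begin{equation}
\lim_{n\to\infty}\frac{\SB_n}{\sqrt n}=\frac{\alpha_++\sqrt{\alpha_+^2+3\beta_+^2}}{2\sqrt\pi}.
\label{eq:three}
\end{equation}
Table~\ref{tab:three} lists four cases. In the third, every weighted VCG rule that maximizes $\sum_i\lambda_iu_i$ has welfare zero, whereas the second best retains two thirds of the first best.
\end{example}

\begin{table}[ht]
\centering
\caption{The share of first-best welfare that can be implemented in Example~\ref{ex:three}.}
\label{tab:three}
\begin{tabular}{@{}lll@{}}
\toprule
$(\alpha,\beta,\omega)$ & Optimal virtual value & $\lim\SB_n/\FB_n$\\
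\midrule
$(2,1,0)$ & $v$ & $1$\\
$(1,1,\omega)$ & $u$ & $(1+\omega^2)^{-1/2}$\\
$(1,-1,0)$ & $\operatorname{diag}(1,0)\,u$ & $2/3$\\
$(0,0,1)$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:disc}

With many small agents, the Jehiel--Moldovanu second best has the same architecture as the one-dimensional theory: iron each agent's contribution, then maximize the sum. The new ingredient is the metric in which to iron. It records how often each pair of alternatives is nearly tied, and so it is determined together with the mechanism.

Outside the case in Theorem~\ref{thm:linear}(i), we do not give an exactly optimal mechanism for fixed $n$. Theorem~\ref{thm:main} is informative when there are few alternatives relative to the number of agents. It therefore does not cover small groups, or auctions, in which $k\ge n$. Independence and additive separability are used throughout. We do not know whether the error $\sqrt{BL}$ can be improved to the order of $B$, and combining participation constraints with budget balance would require a different analysis.

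\newpage
\begin{center}
{\Large Supplement}
\end{center}

\paragraph{Proof roadmap.}
Section~\ref{app:iron} compares an ironed value with its own truncations and derives Proposition~\ref{prop:iron}. Section~\ref{app:main} uses these estimates to linearize the interim allocations of the logit rule, and removes the linearization error with a stopped martingale. Section~\ref{app:gauss} passes to the Gaussian program. Sections~\ref{app:limits} and~\ref{app:linear} treat identical agents and Gaussian signals. The letter $C$ denotes an absolute constant that may change from line to line.

\appendix

\section{Proofs for Ironed Values}
\label{app:iron}

\subsection{Truncation within the incentive cone}

The next lemma uses the potential of \citet{Rock66}. Testing a minimizer against its Lipschitz truncations is a familiar device in the calculus of variations; see \citet{AF84}.

\begin{lemma}
\label{lem:trunc}
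Let $x\in\cK$, and let $\mathcal C\subset\cE$ be nonempty, compact, and convex. There are a Lipschitz convex function $\phi$ and a measurable $y$ with $y(s)\in\partial\phi(u(s))\subset\mathcal C$ for all $s$, such that $y=x$ almost surely on $\{x\in\mathcal C\}$. In particular, $y\in\cK$.
\end{lemma}

\begin{proof}
Discard the null set in the definition of $\cK$, and let $S'=\{s:x(s)\in\mathcal C\}$. If $S'$ is empty, take $\phi$ linear with slope in $\mathcal C$. Otherwise fix $s^0\in S'$ and put
\[
\phi(z)=\sup\Big\{\sum_{j=0}^{m-1}x(s^j)\cdot\big(u(s^{j+1})-u(s^j)\big)+x(s^m)\cdot\big(z-u(s^m)\big)\Big\},
\]
where the supremum is over $m\ge0$ and $s^1,\dots,s^m\in S'$. The cycle condition gives $\phi(u(s^0))=0$. All slopes lie in $\mathcal C$, so $\phi(z+h)\le\phi(z)+\max_{y\in\mathcal C}y\cdot h$. Hence $\phi$ is finite and Lipschitz, and its subgradients lie in $\mathcal C$. Appending $s\in S'$ to a chain shows that $x(s)\in\partial\phi(u(s))$. Let $y=x$ on $S'$, and elsewhere let $y(s)$ be the element of $\partial\phi(u(s))$ of least norm.
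\end{proof}

\subsection{Proof of Proposition~\ref{prop:iron}}

\begin{proof}
Write $\psi=\psi^D$. By \eqref{eq:kkt},
\begin{equation}
\E[(\psi-v)\cdot(x-y)]\le0\qquad\text{for all }y\in\cK.
\label{eq:vi}
\end{equation}
Apply Lemma~\ref{lem:trunc} with $\mathcal C=\{y:y\cdot D^{-1}y\le t\}$, and write $y=D\chi$. The integrand in \eqref{eq:vi} vanishes on $\{R\le t\}$. On the complement,
\[
2(\psi-v)\cdot D(\psi-\chi)=|\psi|_D^2-|\chi|_D^2-|v|_D^2+|\psi-\chi-v|_D^2\ge R-t-|v|_D^2 .
\]
Therefore
\[
\E(R-t)_+\le\E\big[|v|_D^2\,\ind\{R>t\}\big],\qquad t\ge0.
\]
The case $t=0$ gives $\E R\le\E|v|_D^2$. The function $h(t)=\E(R-t)_+$ is absolutely continuous, with $h'(t)=-\Pp\{R>t\}$ almost everywhere. If $|v|_D^2\le b$, then $h\le-bh'$, which proves (i).

For (ii), put $N=16B|x|$ and $U=\max\{R,N\}$. Apply Lemma~\ref{lem:trunc} with
\[
\mathcal C=\{y:\ y\cdot D^{-1}y\le t,\ \ 16B|y|\le t\}.
\]
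Now $y=x$ on $\{U\le t\}$. On $\{U>t\}$,
\[
\psi\cdot(x-y)\ge R-\sqrt{Rt}\ge\frac{R-t}{2},\qquad
v\cdot(x-y)\le\frac{N+t}{16}\le\frac U8 .
\]
Since $R\ge U-N$, inequality \eqref{eq:vi} gives
\[
\E\Big[\Big(\frac34U-N-t\Big)\ind\{U>t\}\Big]\le0 .
\]
Integrate over $t\in(0,t_0)$ and write $U_0=\min\{U,t_0\}$. This yields
\[
\frac14\E U_0^2\le\E\Big[\frac34UU_0-\frac12U_0^2\Big]\le\E[NU_0].
\]
By Cauchy--Schwarz, $\E U_0^2\le16\,\E N^2$. Let $t_0\to\infty$ and use $R\le U$.
\end{proof}

\section{Construction of the Mechanism}
\label{app:main}

Ironing commutes with positive scaling of $v$ and is unchanged by positive scaling of $D$. We may therefore normalize $L=1$, and we then write $\eps$ for $\tau$. By \eqref{eq:scales},
\begin{equation}
|\mu|\le1,\qquad\|v\|\le1,\qquad B\le\eps^2,\qquad\frac{\eps^4}{B^2}=81\ell\ge162\log(1/\eps).
\label{eq:norm}
\end{equation}
We assume $k^2\eps\le c$, where $c\le1/2$ is a sufficiently small absolute constant.

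\subsection{Three auxiliary lemmas}

\begin{lemma}[Bounded versions of ironed values]
\label{lem:bounded}
Let $\eps I\preceq D\preceq2\eps^{-1}I$, $\psi=\psi^D$, and $R_i=|\psi_i|_D^2$. Then $\|\psi\|\le\sqrt2/\eps$. There are functions $\tilde\psi_i$ with $D\tilde\psi_i\in\cK_i$ such that
\[
|\tilde\psi_i|_D^2\le\min\{R_i,\eps^3\},\qquad|\tilde\psi_i|\le\eps,\qquad|D\tilde\psi_i|\le2\eps,
\]
and such that each of $\|\psi-\tilde\psi\|$, $\sum_i\Pp\{\psi_i\ne\tilde\psi_i\}$, and $\sum_i\E|\psi_i-\tilde\psi_i|$ is at most $\eps^{10}$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:iron} gives $\sum_i\E R_i\le2/\eps$, and hence the bound on $\|\psi\|$. Obtain $D\tilde\psi_i$ from $D\psi_i$ by Lemma~\ref{lem:trunc}, with $\mathcal C=\{y:y\cdot D^{-1}y\le\eps^3\}$. The pointwise bounds follow from the bounds on $D$. Proposition~\ref{prop:iron}(i) with $b=2B^2/\eps$, together with \eqref{eq:norm}, gives
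\[
\sum_i\E\big[R_i\ind\{R_i>\eps^3\}\big]\le2\sum_i\E\big(R_i-\eps^3/2\big)_+\le\frac4\eps\,e^{-\eps^4/(4B^2)}\le4\eps^{39}.
\]
Also $|\psi_i-\tilde\psi_i|^2\le4\eps^{-1}R_i\ind\{R_i>\eps^3\}$. Thus $\|\psi-\tilde\psi\|\le4\eps^{19}$ and $\sum_i\Pp\{\psi_i\ne\tilde\psi_i\}\le4\eps^{36}$. By Cauchy--Schwarz, the third quantity is at most $8\eps^{37}$.
\end{proof}

\begin{lemma}[The logit map]
\label{lem:logit}
Let $g=\nabla f_\eps$. Then $g(z)\in\Omega$, $0\preceq\nabla g(z)\preceq\eps^{-1}I$, and $z\cdot g(z)\ge f(z)-\eps\log k$. If $|h|\le2\eps$, then
\[
\nabla g(z+h)\preceq e^4\,\nabla g(z),\qquad
|g(z+h)-g(z)-\nabla g(z)h|\le\frac{e^4}{\eps}\,h\cdot\nabla g(z)h .
\]
\end{lemma}

\begin{proof}
Let $\pi(z)=g(z)+\mathbf 1/k$ be the vector of logit probabilities. Then $y\cdot\nabla g(z)y=\Var_{\pi(z)}(y)/\eps$, and $z\cdot g(z)$ equals $f_\eps(z)$ minus $\eps$ times the entropy of $\pi(z)$. This gives the first assertions. If $|h|\le2\eps$, then $\pi_a(z+h)\le e^4\pi_a(z)$. The comparison of Hessians follows, since $\Var_\pi(y)=\min_r\sum_a\pi_a(y_a-r)^2$. Finally, with $\pi=\pi(z+th)$,
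\[
\frac{d^2\pi_a}{dt^2}=\eps^{-2}\pi_a\big\{(h_a-\pi\cdot h)^2-\Var_\pi(h)\big\}.
\]
This vector has norm at most $2\eps^{-1}h\cdot\nabla g(z+th)h$. Taylor's formula gives the last inequality.
\end{proof}

\begin{lemma}[Exact realization of small interim allocations]
\label{lem:repair}
Let $z_i(s_i)\in\cE$ be centered, with $\|z\|\le\delta$ and $|z_i|\le\delta$ for all $i$. There is an $\cE$-valued function $\Xi$ of the signal profile with $|\Xi|\le4\delta$ and $\E[\Xi\mid s_i]=z_i(s_i)$ for every $i$.
\end{lemma}

\begin{proof}
Starting from $\Xi_0=0$, define recursively
\[
J_i=\ind\Big\{\max_{j<i}|\Xi_j|\le2\delta\Big\},\qquad p_i=\E J_i,\qquad\Xi_i=\Xi_{i-1}+\frac{J_i}{p_i}\,z_i(s_i).
\]
We have $p_1=1$. If $p_j\ge1/2$ for $j\le i$, then $(\Xi_j)_{j\le i}$ is a martingale with $\E|\Xi_i|^2=\sum_{j\le i}\E|z_j|^2/p_j\le2\delta^2$. Doob's inequality then gives $p_{i+1}\ge1/2$. Thus all $p_i\ge1/2$. Each step has length at most $2\delta$, and no step is taken after the walk leaves the ball of radius $2\delta$. Hence $\Xi=\Xi_n$ satisfies $|\Xi|\le4\delta$.

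For $j\ne i$, the $j$th increment has conditional mean zero given $s_i$, because $s_j$ is independent of $(J_j,s_i)$. The $i$th increment has conditional mean $z_i(s_i)$, because $J_i$ is independent of $s_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Step 1: the fixed point.} The right side of \eqref{eq:fixed} always lies in the compact convex set $\{D:\eps I\preceq D\preceq2\eps^{-1}I\}$. Let $D,D'$ belong to this set, with ironed values $\psi,\psi'$. Adding the two instances of \eqref{eq:vi} gives $\langle\psi-\psi',D\psi-D'\psi'\rangle\le0$, and therefore
\[
\eps\|\psi-\psi'\|\le\|D-D'\|_{\mathrm{op}}\|\psi'\|.
\]
Since $\nabla g$ is Lipschitz, the right side of \eqref{eq:fixed} is continuous in $D$. Brouwer's theorem gives a solution.

Fix any solution $D$. Put $\psi=\psi^D$, $x=D\psi$, and $H=\E\nabla g(Y)=D-\eps I$. Take $\tilde\psi$ from Lemma~\ref{lem:bounded}, and let
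\[
\tilde Y=\mu+\sum_i\tilde\psi_i(s_i),\qquad\tilde H=\E\nabla g(\tilde Y),\qquad\bar w=\E g(\tilde Y).
\]
Since $\Pp\{Y\ne\tilde Y\}\le\eps^{10}$, we have $\|\tilde H-H\|_{\mathrm{op}}\le\eps^9$. In particular, $\tilde H\preceq D$.

\smallskip
\emph{Step 2: linearization.} Let $q_i^0(s)=\E[g(\tilde Y)\mid s_i=s]-\bar w$. By independence, this conditional expectation equals $\E g(\tilde Y+h)$, where $h=\tilde\psi_i(s)-\tilde\psi_i(s_i)$ has norm at most $2\eps$. Lemma~\ref{lem:logit} gives
\begin{equation}
q_i^0(s)=c_i+\tilde H\tilde\psi_i(s)+\rho_i(s),
\label{eq:lin}
\end{equation}
where $c_i$ is a constant vector and
\[
|\rho_i(s)|\le\frac C\eps\Big\{|\tilde\psi_i(s)|_D^2+\E\big[\tilde\psi_i(s_i)\cdot\nabla g(\tilde Y)\tilde\psi_i(s_i)\big]\Big\}.
\]
Replacing $s_i$ by an independent copy inside $\tilde Y$ moves $\tilde Y$ by at most $2\eps$. The comparison of Hessians therefore bounds the last expectation by $e^4\,\E|\tilde\psi_i|_D^2$. Hence $|\rho_i|\le C\eps^2$, and Proposition~\ref{prop:iron}(ii) yields
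\[
\|\rho\|\le\frac C\eps\Big(\sum_i\E R_i^2\Big)^{1/2}\le\frac{CB}{\eps}\|x\|\le C\eps\|x\|.
\]
Also $|\tilde H\tilde\psi_i|^2\le\eps^{-1}|\tilde\psi_i|_D^2\le\eps^2$, and $\|\tilde H\tilde\psi-H\psi\|\le\eps^9+\eps^9\|\psi\|\le\eps$. Both $q_i^0$ and $\psi_i$ are centered, so subtracting means in \eqref{eq:lin} gives
\begin{equation}
|q_i^0|\le C\eps,\qquad\|q^0-H\psi\|\le C\eps\|x\|+\eps .
\label{eq:lin2}
\end{equation}

\smallskip
\emph{Step 3: a priori bounds.} The variables $q_i^0(s_i)$ are the projections of $g(\tilde Y)$ onto mutually orthogonal subspaces of $L^2$. Bessel's inequality gives $\|q^0\|\le1$. Since $x=H\psi+\eps\psi$ and $\eps\|\psi\|\le\sqrt2$, \eqref{eq:lin2} gives $\|x\|\le3+C\eps\|x\|$. For $c$ small enough,
\begin{equation}
\|x\|\le C,\qquad\|q^0-H\psi\|\le C\eps .
\label{eq:lin3}
\end{equation}
By \eqref{eq:kkt} and \eqref{eq:lin3},
\[
\langle v,x\rangle=\langle\psi,x\rangle\ge\langle\psi,H\psi\rangle\ge\langle\psi,q^0\rangle-C\eps\|\psi\|.
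\]
By Lemmas~\ref{lem:bounded} and~\ref{lem:logit},
\[
\mu\cdot\bar w+\langle\psi,q^0\rangle=\E[Y\cdot g(\tilde Y)]\ge\E f(Y)-\eps\log k-2\eps^{10}.
\]
Combining the last two displays,
\begin{equation}
\mu\cdot\bar w+\langle v,x\rangle\ge\E f(Y)-C\eps\big(\log k+\|\psi\|\big).
\label{eq:key}
\end{equation}

We claim that $\|\psi\|\le Ck$, and may assume $\|\psi\|\ge1$. By Proposition~\ref{prop:iron}(ii) and \eqref{eq:lin3},
\[
\sum_i\E|\psi_i|^4\le\eps^{-2}\sum_i\E R_i^2\le C\eps^2\le1 .
\]
The sum $X=\sum_i\psi_i$ therefore satisfies $\E|X|^4\le3\|\psi\|^4+1\le4\|\psi\|^4$. H\"older's inequality gives
\begin{equation}
\E|X|\ge\frac{(\E|X|^2)^{3/2}}{(\E|X|^4)^{1/2}}\ge\frac{\|\psi\|}2 .
\label{eq:holder}
\end{equation}
Thus $\E f(Y)\ge(\|\psi\|/2-1)/k$. The left side of \eqref{eq:key} is at most $C$, and $k^2\eps\le c$. The claim follows.

\smallskip
\emph{Step 4: exact implementation.} Put $\tilde x_i=D\tilde\psi_i$ and $z_i=\tilde x_i-\E\tilde x_i-q_i^0$. Then $|z_i|\le C\eps$. Since $x_i$ is centered and $\|\tilde x-x\|\le2\eps^9$,
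\[
\|z\|\le\|\tilde x-x\|+\eps\|\psi\|+\|H\psi-q^0\|\le Ck\eps .
\]
Apply Lemma~\ref{lem:repair} with $\delta=Ck\eps$. Let $\eta=4k\delta$, which is at most one for small $c$, and define
\begin{equation}
w^\circ=(1-\eta)\big(g(\tilde Y)+\Xi\big).
\label{eq:rule}
\end{equation}
The vector $(1-\eta)\Xi/\eta$ has norm at most $1/k$, so it lies in $\Omega$. Thus $w^\circ$ is a convex combination of two points of $\Omega$. Its interim allocations are
\[
(1-\eta)\big(\bar w+\tilde x_i-\E\tilde x_i\big)\in\cK_i,
\]
so it is implementable. By \eqref{eq:lin3} and \eqref{eq:key},
\[
W(w^\circ)=(1-\eta)\big(\mu\cdot\bar w+\langle v,\tilde x\rangle\big)\ge\mu\cdot\bar w+\langle v,x\rangle-C\eta\ge\E f(Y)-Ck^2\eps .
\]
Together with \eqref{eq:weak}, this proves (i). Part (ii) follows from
\[
|w^\circ-g(Y)|\le\eta+4\delta+2\,\ind\{Y\ne\tilde Y\}.
\]
For (iii), combine $\E[Y\cdot w]\ge W(w)$ from \eqref{eq:weak} with the bound $\E f(Y)\le\SB+Ck^2\eps$ from (i).
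\end{proof}

\section{Proofs for the Gaussian Representation}
\label{app:gauss}

\subsection{A normal approximation without a covariance lower bound}

Bounds of the following kind go back to \citet{Zaitsev87}. We give a direct proof by Lindeberg's method, using the determinant argument of \citet{LW82}.

\begin{lemma}
\label{lem:clt}
Let $\xi_1,\dots,\xi_n\in\cE$ be independent and centered, with $|\xi_i|\le\delta$. Let $Z$ be the centered Gaussian vector with the covariance of their sum. Then
\[
\Big|\E f\Big(\mu+\sum_i\xi_i\Big)-\E f(\mu+Z)\Big|\le Ck\delta\log\big(e+\|\xi\|/\delta\big).
\]
\end{lemma}

\begin{proof}
Let $G$ be an independent standard Gaussian vector in $\cE$. Adding $\delta G$ to both arguments costs at most $2\delta\sqrt k$. Put $\Sigma_i=\Cov\xi_i$, $\Theta_i=\delta^2I+\sum_{j>i}\Sigma_j$, and $h_i(z)=\E f(z+\Theta_i^{1/2}G)$. Differentiating $f$ once and the Gaussian density twice gives
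\[
|\nabla^3h_i(z)[y,y,y]|\le2|y|\;y\cdot\Theta_i^{-1}y .
\]
Replace $\xi_n,\dots,\xi_1$ in turn by independent centered Gaussian vectors with the same covariances. By Taylor's formula for $h_i$, replacing $\xi_i$ costs at most $C\delta r_i$, where $r_i=\tr(\Theta_i^{-1}\Sigma_i)\le1$. Finally,
\[
\sum_ir_i\le2\sum_i\log(1+r_i)\le2\sum_i\log\frac{\det\Theta_{i-1}}{\det\Theta_i}\le2k\log\big(1+\|\xi\|^2/\delta^2\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

\begin{proof}
Applying an isonormal Gaussian process on $\bigoplus_iL^2(P_i)$ coordinatewise, we can realize $Z^\psi$ as a linear function of $\psi$, with
\[
\E[Z^\psi(Z^\chi)^\top]=\sum_i\E[\psi_i\chi_i^\top].
\]
Thus $F$ is convex and $1$-Lipschitz. By symmetry of $Z^\psi$ and the argument for \eqref{eq:holder}, $F(\psi)\ge\E|Z^\psi|/k\ge\|\psi\|/(2k)$. Hence $F$ attains its minimum on the closed convex set $\cA$, say at $\psi^*$. Since $F(v)\le L$, we have $\|\psi^*\|\le2kL$.

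For any $\eps>0$, let $\psi$ minimize over $\cA$ the strongly convex function
\[
F_\eps(\psi)=\E f_\eps(\mu+Z^\psi)+\frac\eps2\|\psi\|^2 .
\]
By Gaussian integration by parts, its gradient at $\psi$ is $x=D'\psi$, where
\[
D'=\eps I+\E\nabla^2f_\eps(\mu+Z^\psi).
\]
Write $\psi_i=v_i-\zeta_i$ with $\zeta_i\in\cK_i^\circ$. Minimality gives $\E[x_i\cdot(\zeta_i-\zeta)]\ge0$ for all $\zeta\in\cK_i^\circ$. Taking $\zeta=0$ and $\zeta=2\zeta_i$ shows that $\E[x_i\cdot\zeta_i]=0$. It follows that $x_i\in\cK_i^{\circ\circ}=\cK_i$. These are the conditions \eqref{eq:kkt}, so $\psi=\psi^{D'}$. Since $f\le f_\eps\le f+\eps\log k$,
\begin{equation}
\cV\le F(\psi^{D'})\le F_\eps(\psi^*)\le\cV+\eps\log k+2\eps k^2L^2 .
\label{eq:Dprime}
\end{equation}
Letting $\eps\downarrow0$ proves that $\cV=\inf_DF(\psi^D)$.

Now suppose $|v_i|\le B$, normalize $L=1$, and take $\eps=\tau$. Both $\SB$ and $\cV$ lie in $[0,1]$, so we may assume $k^2\eps\le c$. Let $\eps I\preceq D\preceq2\eps^{-1}I$, and put $\xi_i=\tilde\psi_i-\E\tilde\psi_i$, with $\tilde\psi$ from Lemma~\ref{lem:bounded}. Then $|\xi_i|\le2\eps$, $\|\xi\|\le2/\eps$, and $\|\xi-\psi^D\|\le\eps^{10}$. Lemma~\ref{lem:clt} and \eqref{eq:norm} give
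\begin{equation}
\Big|\E f\Big(\mu+\sum_i\psi_i^D\Big)-F(\psi^D)\Big|\le Ck\eps\ell .
\label{eq:compare}
\end{equation}
Applied to $D'$, this combines with \eqref{eq:weak} and \eqref{eq:Dprime} to give $\SB\le\cV+Ck^2\eps\ell$. Applied to a solution $D$ of \eqref{eq:fixed}, it combines with Theorem~\ref{thm:main}(i) to give $\cV\le F(\psi^D)\le\SB+Ck^2\eps\ell$.
\end{proof}

\section{Proofs for Large Populations}
\label{app:limits}

Averaging an implementable rule over permutations of the agents preserves implementability and welfare. We may therefore restrict attention to symmetric rules. In this section, $\cK$, $\|\cdot\|$, $\langle\cdot,\cdot\rangle$, and $Z^\psi$ refer to a single agent.

\subsection{Proof of Theorem~\ref{thm:sqrt}}

\begin{proof}
First let $m=0$, so that $T$ contains all alternatives. For each $D$, all agents have the same ironed value. Theorem~\ref{thm:gauss} thus shows that the Gaussian program for $n$ agents has value $\sqrt n\,V_T$. If $v$ is bounded, it also gives
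\[
\SB_n=\sqrt n\,V_T+O(n^{1/4}\log^{5/4}n).
\]
For fixed $u$, both $\SB_n/\sqrt n$ and $V_T$ are $1$-Lipschitz functions of the centered function $v\in L^2$. Approximation by bounded functions proves the limit in general.

Now let $m$ be arbitrary. Using only the alternatives in $T$ gives $\liminf\Delta_n/\sqrt n\ge V_T$. For the converse, choose symmetric implementable rules $w_n$ with $W(w_n)\ge\SB_n-1$. Let $q_n$ be the common interim allocation, put $x_n=\sqrt n(q_n-\E q_n)\in\cK$, and let $p_{n,a}$ be the overall probability of choosing $a$. Bessel's inequality gives $\|x_n\|\le1$ and $\E x_{n,a}^2\le\Var(w_{n,a})\le p_{n,a}$. Moreover,
\[
-1\le\Delta_n-1\le\sqrt n\,\langle v,x_n\rangle-n\sum_{a\notin T}\big(f(m)-m_a\big)p_{n,a}.
\]
Thus $p_{n,a}\to0$ for $a\notin T$.

Pass to a subsequence along which $\Delta_n/\sqrt n$ tends to its upper limit and $x_n$ converges weakly to some $x$. The cone $\cK$ is weakly closed, so $x\in\cK$. The coordinates of $x$ outside $T$ vanish, so $x$ belongs to the incentive cone of the problem restricted to $T$. Let $\psi$ be any virtual value of that problem, extended by zero. Its coordinates in $T$ sum to zero, so $f(Z^\psi)=\max_{a\in T}Z_a^\psi$. The central limit theorem and uniform integrability give
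\[
\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt n}\le\langle v,x\rangle\le\langle\psi,x\rangle
=\lim\E\Big[w_n\cdot\frac1{\sqrt n}\sum_i\psi(s_i)\Big]\le\E\max_{a\in T}Z_a^\psi,
\]
where the middle limit is along the subsequence. Minimize over $\psi$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:eff}}

\begin{proof}
We have $\FB_n/\sqrt n\to F(v)>0$, where $F(\psi)=\E f(Z^\psi)$. By Theorem~\ref{thm:sqrt}, the ratio tends to one if and only if $v$ minimizes $F$ on $v-\cK^\circ$. Since $\Sigma\succ0$, the function $f$ is almost surely differentiable at $Z^v$. Using $\E[Z^\chi\mid Z^v]=\E[\chi v^\top]\Sigma^{-1}Z^v$, the derivative of $F$ at $v$ in direction $\chi$ is
\[
\E[\nabla f(Z^v)\cdot Z^\chi]=\langle H_vv,\chi\rangle .
\]
By convexity, $v$ is a minimizer exactly when $\langle H_vv,\zeta\rangle\le0$ for all $\zeta\in\cK^\circ$, that is, when $H_vv\in\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

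\begin{proof}
For a symmetric rule, let $x(s)$ be the vector of interim choice probabilities minus the $k$th unit vector. The rule is implementable if and only if $x\in\cK$. Its gain $W(w)-nf(m)$ equals $n\E[(m+v)\cdot x]$, which is at most $nK$ in absolute value, where $K=2\E|m+v|$.

\emph{Upper bound on the gain.} Suppose $\Delta_n>0$. Take a symmetric implementable rule with gain at least $\Delta_n/2$, and mix it with the uniform lottery, giving the latter weight $\lambda=\Delta_n/(4nK)\le1/4$. The new rule has gain at least $\Delta_n/8$. Its function $x$ therefore lies in $\mathcal X$, and $\E x_a\ge\lambda/k$ for $a<k$. In particular, $\mathcal X$ is nonempty.

Conditional on the choice of $a<k$, the signal profile has density at most $k/\lambda$ relative to $P^{\otimes n}$, and each of its marginals is $P_a^x$. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Hence $nD_{\mathrm{KL}}(P_a^x\|P)\le\log(k/\lambda)$ for every $a<k$, and
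\[
\Delta_n\le4kKn\,e^{-n\mathcal I}.
\]

\emph{Lower bound on the gain.} Fix $x\in\mathcal X$ and $\delta>0$, and put $r=\max_{a<k}D_{\mathrm{KL}}(P_a^x\|P)$. Add a small positive constant to each $x_a$ with $a<k$, and adjust $x_k$ so that the coordinates still sum to zero. This keeps $x$ in $\mathcal X$ and, by convexity, does not increase the divergences. We may thus assume that each $\log x_a$, $a<k$, is bounded.

Fix $a<k$ and write $Q=P_a^x$. Partition the signal space, up to a null set, into finitely many cells $S^j$ of positive probability, on each of which $\log(dQ/dP)$ varies by at most $\delta$. By randomized rounding, choose random integers $N_j\ge0$ with
\[
\sum_jN_j=n,\qquad\E N_j=nQ(S^j),\qquad|N_j-nQ(S^j)|\le1 .
\]
Draw the profile from $Q^{\otimes n}$ conditioned on having cell counts $(N_j)$. Every marginal of the resulting law is exactly $Q$. By Stirling's formula, each conditioning event has probability at least $n^{-O(1)}$. On these events,
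\[
\sum_i\log\frac{dQ}{dP}(s_i)\le n(r+\delta)+O(1).
\]
The resulting law therefore has a density $h_a\le e^{n(r+2\delta)}$ relative to $P^{\otimes n}$ for large $n$.

Now choose each $a<k$ with probability $e^{-n(r+3\delta)}(\E x_a)\,h_a(s_1,\dots,s_n)$, and choose $k$ otherwise. For large $n$ this is a valid lottery. Its interim probabilities minus the $k$th unit vector equal $e^{-n(r+3\delta)}x\in\cK$. Hence
\[
\Delta_n\ge n\,e^{-n(r+3\delta)}\,\E[(m+v)\cdot x].
\]
Let $n\to\infty$, then let $\delta\downarrow0$, and minimize over $x$.
\end{proof}

\section{Calculations for Gaussian Signals}
\label{app:linear}

\subsection{Proof of Theorem~\ref{thm:linear}}

\begin{proof}
Fix an agent and drop the index. We first show that every $x\in\cK$ is almost surely a function of $u$, and that
\[
A_x=\E[xu^\top]\Gamma^{-1}
\]
is symmetric and positive semidefinite. Both properties are preserved under $L^2$ limits. By Lemma~\ref{lem:trunc} with growing balls, it suffices to treat $x\in\partial\phi(u)$ with $\phi$ Lipschitz and convex. Since $u$ has a density, $x=\nabla\phi(u)$ almost surely. Mollifying $\phi$ reduces the claim to smooth $\phi$, for which Gaussian integration by parts gives $A_x=\E\nabla^2\phi(u)$.

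If $\chi$ is centered and jointly Gaussian with $u$, then $\E[\chi\mid u]=\E[\chi u^\top]\Gamma^{-1}u$. Consequently,
\begin{equation}
\E[\chi\cdot x]=\tr\big(\sym(\E[\chi u^\top])\,A_x\big),\qquad x\in\cK.
\label{eq:stein}
\end{equation}
An implementable rule thus has welfare $\mu\cdot\E w+\sum_i\tr(M_iA_{q_i})$. If $M_i=\lambda_i\Gamma_i$, this equals $\E[(\mu+\sum_i\lambda_iu_i)\cdot w]$. The rule in (i), with a fixed tie-breaking order, maximizes the integrand pointwise. It is implementable: for fixed reports of the others, it is a subgradient of a convex function of $u_i$ if $\lambda_i>0$, and it ignores $s_i$ if $\lambda_i=0$. This proves (i).

By \eqref{eq:stein}, $\Lambda u$ is a virtual value whenever $\sym(\Lambda\Gamma)\succeq M$. The maximizer $A$ in (ii) satisfies the first-order conditions
\[
\sym(D^{-1}A\Gamma)\succeq M,\qquad\tr\big[\big(\sym(D^{-1}A\Gamma)-M\big)A\big]=0 .
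\]
The function $x=Au$ belongs to $\cK$ and has $A_x=A$. Hence $\psi=D^{-1}Au$ satisfies \eqref{eq:kkt} and equals $\psi^D$. The feasible set of \eqref{eq:matrix} thus consists of virtual values and contains every $\psi^D$. On this set the objective equals $F$, so Theorem~\ref{thm:gauss} gives \eqref{eq:matrix}. The minimum is attained because $F$ is coercive.
\end{proof}

\subsection{Details for Example~\ref{ex:three}}

By Theorems~\ref{thm:sqrt} and~\ref{thm:linear}, the limit is the minimum of $\E f(\Lambda u)$ subject to $\sym\Lambda\succeq\operatorname{diag}(\alpha,\beta)$. Exchanging the first two alternatives acts as $J=\operatorname{diag}(-1,1)$, and it preserves both $f$ and the law of $u$. Averaging $\Lambda$ and $J\Lambda J$ therefore does not increase the objective, and we may take $\Lambda=\operatorname{diag}(\gamma_1,\gamma_2)$ with $\gamma_1\ge\alpha$ and $\gamma_2\ge\beta$.

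The range of three numbers is half the sum of their pairwise distances. For the symmetric vector $Z=\Lambda u$, this gives
\[
\E f(Z)=\frac14\sum_{a<b}\E|Z_a-Z_b|=\frac{|\gamma_1|+\sqrt{\gamma_1^2+3\gamma_2^2}}{2\sqrt\pi}.
\]
The minimum is attained at $(\alpha_+,\beta_+)$, which proves \eqref{eq:three}. In each row of Table~\ref{tab:three}, $\Cov v$ is diagonal, so the same formula evaluates the first best.

Finally, consider a rule that maximizes $\sum_i\lambda_iu_i$ with nonnegative weights, not all zero. Each $A_{q_i}$ commutes with all permutations of the alternatives, so it is a multiple of the identity. In the third row $\tr M=0$, and \eqref{eq:stein} shows that the rule has welfare zero.

\end{document}
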